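\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newenvironment{pf}{\noindent{\bf Proof.} }{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Smooth Merit Functions without Spurious Stationary Points for Monotone Variational Inequality Problems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Fischer--Burmeister function converts a monotone complementarity problem into a smooth unconstrained minimization problem whose stationary points are exactly the solutions. Over a general closed convex set, the standard substitute is the D-gap function, which lacks this property. We construct a merit function that has it for every closed convex set. The function satisfies a global gradient inequality of the type enjoyed by convex functions, it is convex for affine problems, and its level sets are bounded exactly when the solution set is nonempty and bounded. It has a closed form for every convex cone. A second construction gives a smooth merit function without spurious stationary points that is equivalent to the squared natural residual. As an application, we obtain a derivative free descent method that reduces the first function at the rate $O(1/k)$ for solvable monotone problems with a locally Lipschitz mapping.
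\end{abstract}

\noindent{\bf Keywords} Variational inequality problem, Merit function, Stationary point, {\L}ojasiewicz inequality, Error bound, Descent method

\noindent{\bf AMS} Primary, 90C33, 65K15; Secondary, 47H05, 49J52

\section{Introduction}

Let $K\subset\R^n$ be nonempty, closed and convex, and let $F:\R^n\to\R^n$ be continuous and monotone. The variational inequality problem (VIP) asks for a point $x\in K$ with
\[
\ip{F(x)}{u-x}\geq0\quad\forall u\in K .
\]
It contains convex programs, convex--concave games and monotone conic complementarity problems; see Facchinei and Pang \cite{FP}.

A merit function allows one to solve (VIP) by a general purpose minimization method. Such a method can only be expected to find a stationary point, and this leads to the following question.
\begin{description}
\item[(Q)] Given $K$, is there a continuously differentiable $\psi:\R^n\times\R^n\to[0,\infty)$ such that, for every smooth monotone $F$, the function $x\mapsto\psi(x,F(x))$ vanishes exactly at the solutions of (VIP) and has no other stationary point in $\R^n$?
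\end{description}
The form $\psi(x,F(x))$ means that one evaluation of the merit function costs one evaluation of $F$. It excludes the dual gap function and the Fitzpatrick gap function \cite{BD}, which are convex but depend on the values of $F$ on all of $K$.

Here is what is known. For compact $K$, the gap function $\max_{u\in K}\ip{F(x)}{x-u}$ has no spurious stationary points on $K$ (see Marcotte and Dussault \cite{MD}), but it is nonsmooth and must be minimized under constraints. Fukushima \cite{Fu} introduced a smooth regularized gap function, and Peng \cite{Pe} and Yamashita et al.\ \cite{YTF} removed the constraints by means of the D-gap function. A stationary point of these two functions is a solution if the Jacobian of $F$ is positive definite there. Li et al.\ \cite{LMY} computed the limiting subdifferential of the D-gap function for locally Lipschitz $F$, and derived a Kurdyka--{\L}ojasiewicz inequality from a restricted strong monotonicity. Monotonicity alone does not suffice for the D-gap function, nor does strict monotonicity; see Example \ref{ex}. For this reason the descent methods of Zhu and Marcotte \cite{ZM}, Solodov and Tseng \cite{ST}, and Bigi and Passacantando \cite{BP} change the merit function as they proceed.

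Positive answers to (Q) are known for special sets. For $K=\R^n_+$, the squared Fischer--Burmeister function gives one; see Geiger and Kanzow \cite{GK} and Fischer \cite{Fi}. Chen et al.\ \cite{CCK} modified it so as to obtain bounded level sets. Related functions were constructed for boxes by Sun and Womersley \cite{SW}, for the semidefinite cone by Tseng \cite{Ts}, for second-order cones by Chen and Tseng \cite{CT}, and for circular cones by Miao et al.\ \cite{MGQC}. These constructions use coordinates or a spectral decomposition. As far as we know, (Q) has remained open for general convex sets, and also for general convex cones.

We answer (Q) affirmatively for every $K$. With $\sigma_K$ the support function of $K$, define
\begin{equation}\label{def}
\theta(x,y):=\sup_{u\in K,\;v\in\R^n}\frac{\ip{y}{x-u}+\ip{v}{x}-\sigma_K(v)}{\frac12(1+\|u\|^2+\|v\|^2)},\qquad f(x):=\theta(x,F(x)).
\end{equation}
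We call $f$ the \emph{normalized gap function}. It can be viewed as a smoothed duality gap in the sense of Nesterov \cite{Ne} and Tran-Dinh et al.\ \cite{TFC}, in which the smoothing parameter is determined by the gap itself. Our results are the following.
\begin{description}
\item[(i)] The function $\theta^2$ has a locally Lipschitz gradient. The value of $\theta$ is the root of a scalar monotone equation that involves only projections onto $K$. If $K$ is a cone with dual cone $K^+$, then
\begin{equation}\label{cone}
\theta(x,y)=\ip{x}{y}+\sqrt{\ip{x}{y}^2+d(x,K)^2+d(y,K^+)^2}.
\end{equation}
See Propositions \ref{basic} and \ref{smooth}.
\item[(ii)] The stationary points of $f$ and of $f^2$ are exactly the solutions, so $\psi=\theta^2$ answers (Q). If $x^*$ is a solution and $R^2=1+\|x^*\|^2+\|F(x^*)\|^2$, then
\[
f(x)\leq(\|x-x^*\|+R)\,d(0,\partial f(x))\quad\forall x\in\R^n .
\]
The level sets of $f$ are bounded if and only if the solution set is nonempty and bounded. See Theorem \ref{main}. Theorem \ref{second} gives another answer to (Q), which is equivalent to the squared natural residual with absolute constants.
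\item[(iii)] For locally Lipschitz $F$ and a solvable problem, a derivative free method with backtracking generates a bounded sequence with
\[
\frac1{f(x_{k+1})}\geq\frac1{f(x_k)}+\frac1\Lambda
\]
for a constant $\Lambda$. The set $K$ may be unbounded, and the merit function stays fixed throughout. See Theorem \ref{rate}.
\end{description}

Section \ref{s2} collects the tools we need. Section \ref{s3} establishes the differential properties of $\theta$. Stationary points, level sets and error bounds are treated in Section \ref{s4}, and the descent method in Section \ref{s5}.

\section{Notation and Preliminaries}\label{s2}

Our notation follows Rockafellar and Wets \cite{RW}. Norms are Euclidean, $B(x,r)$ is a closed ball, and $d(x,A)$ is the distance from $x$ to $A$, with $d(x,\emptyset)=+\infty$. We write $P_K$ for the projection onto $K$, $N_K$ for the normal cone, and $\sigma_K(v):=\sup_{u\in K}\ip{u}{v}$. For $u\in K$,
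\begin{equation}\label{FY}
\sigma_K(v)\geq\ip{u}{v},\quad\mbox{with equality if and only if }v\in N_K(u).
\end{equation}
The dual of a cone $K$ is $K^+:=\{y\mid\ip{y}{u}\geq0\ \forall u\in K\}$. The natural residual is
\[
\rho(x,y):=\|x-P_K(x-y)\| .
\]
It vanishes if and only if $x\in K$ and $-y\in N_K(x)$. Thus the solution set of (VIP) is $S=\{x\mid\rho(x,F(x))=0\}$.

\begin{definition}
Let $\Psi:\R^n\to\R$ be continuous. A vector $\xi$ is a regular subgradient of $\Psi$ at $x$ if $\Psi(x')\geq\Psi(x)+\ip{\xi}{x'-x}+o(\|x'-x\|)$. The limiting subdifferential $\partial\Psi(x)$ consists of all limits of regular subgradients at points tending to $x$. The point $x$ is stationary if $0\in\partial\Psi(x)$.
\end{definition}

Every local minimizer is stationary, and $\partial\Psi(x)=\{\nabla\Psi(x)\}$ if $\Psi$ is continuously differentiable.

\begin{definition}
A mapping $F$ is monotone with modulus $\mu\geq0$ if $\ip{F(x)-F(x')}{x-x'}\geq\mu\|x-x'\|^2$ for all $x,x'\in\R^n$.
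\end{definition}

\begin{lemma}[{\cite[Chapter 12]{RW}}]\label{minty}
If $F:\R^n\to\R^n$ is continuous and monotone, then $I+F$ is onto and $F+N_K$ is maximal monotone.
\end{lemma}

Part {\bf(a)} of the next lemma is a form of the positive semidefiniteness of coderivatives of maximal monotone mappings, due to Poliquin and Rockafellar \cite{PR}. Estimates of both types are applied to the D-gap function in \cite{LMY}. We give a direct proof.

\begin{lemma}\label{chain}
Let $F$ be continuous and monotone with modulus $\mu\geq0$. Let $\psi$ be continuously differentiable near $(x,F(x))$, with partial gradients $p=\nabla_x\psi$ and $q=\nabla_y\psi$ at that point. Put $\Psi:=\psi(\cdot,F(\cdot))$ and let $\xi\in\partial\Psi(x)$.
\begin{description}
\item[(a)] $\ip{\xi}{q}\geq\ip{p}{q}+\mu\|q\|^2$.
\item[(b)] If $F$ is Lipschitz near $x$ with constant $L$, then $\|\xi-p\|\leq L\|q\|$.
\end{description}
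\end{lemma}
\begin{pf}
Since $p$ and $q$ depend continuously on $x$, we may assume that $\xi$ is a regular subgradient. Put $F_0:=F-\mu I$, which is monotone, and $\zeta:=\xi-p-\mu q$. By Lemma \ref{minty}, for each $s>0$ there is $x_s$ such that the vectors $a:=x_s-x$ and $b:=F_0(x_s)-F_0(x)$ satisfy $a+b=s(\zeta-q)$. Since $\ip{a}{b}\geq0$, we have $\|a-b\|\leq s\|\zeta-q\|$, and so $a,b=O(s)$. Hence
\[
\ip{\xi}{a}+o(s)\leq\Psi(x_s)-\Psi(x)=\ip{p+\mu q}{a}+\ip{q}{b}+o(s).
\]
It follows that
\begin{align*}
o(s)\geq\ip{\zeta}{a}-\ip{q}{b}&=\tfrac12\ip{\zeta-q}{a+b}+\tfrac12\ip{\zeta+q}{a-b}\\
&\geq\tfrac s2\|\zeta-q\|\big(\|\zeta-q\|-\|\zeta+q\|\big).
\end{align*}
Therefore $\|\zeta-q\|\leq\|\zeta+q\|$, that is, $\ip{\zeta}{q}\geq0$. This is {\bf(a)}. In the Lipschitz case, the same expansion of $\Psi$ gives $\ip{\xi-p}{a}\leq L\|q\|\|a\|+o(\|a\|)$ for arbitrary $a\to0$, which proves {\bf(b)}.
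\end{pf}

\section{Gradients of the normalized gap function}\label{s3}

The following assumptions are in force from now on.
\begin{itemize}
\item $K\subset\R^n$ is nonempty, closed and convex.
\item $F:\R^n\to\R^n$ is continuous and monotone with modulus $\mu\geq0$. The case $\mu=0$ is allowed.
\end{itemize}

For $z=(x,y)\in\R^n\times\R^n$ and $w=(u,v)\in W:=K\times\{v\mid\sigma_K(v)<+\infty\}$, put
\[
\ell(z,w):=\ip{y}{x-u}+\ip{v}{x}-\sigma_K(v),\qquad\nu(w):=\tfrac12(1+\|w\|^2).
\]
Then $\theta(z)=\sup_{w\in W}\ell(z,w)/\nu(w)$. By (\ref{FY}),
\begin{equation}\label{pair}
\ell(z,w)\leq\ip{x-u}{y+v},\quad\mbox{with equality if }v\in N_K(u).
\end{equation}
For $t>0$ define $w_t(z):=(u_t,v_t)$ and $g_z(t)$ by
\[
u_t:=P_K\Big(-\frac yt\Big),\qquad v_t:=\frac{x-P_K(x)}t,
\]
\[
g_z(t):=\ip{y}{x-u_t}+\frac{d(x,K)^2}{2t}-\frac t2\big(1+\|u_t\|^2\big).
\]

\begin{proposition}\label{basic}
Let $z=(x,y)$ and $t>0$.
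\begin{description}
\item[(a)] The maximum of $\ell(z,\cdot)-t\nu$ over $W$ equals $g_z(t)$ and is attained at $w_t(z)$. If $t\geq\theta(z)$, then
\begin{equation}\label{key}
\ell(z,w)\leq t\nu(w)-\frac t2\|w-w_t(z)\|^2\quad\forall w\in W .
\end{equation}
\item[(b)] $0\leq\theta(z)<+\infty$, and $\theta(z)=0$ if and only if $\rho(z)=0$.
\item[(c)] If $\theta(z)>0$, then $\theta(z)$ is the unique zero of $g_z$, and the supremum in (\ref{def}) is attained at $w(z):=w_{\theta(z)}(z)$.
\item[(d)] If $K$ is a cone, then (\ref{cone}) holds.
\end{description}
\end{proposition}
\begin{pf}
{\bf(a)} The maximization separates in $u$ and $v$. Up to a constant, the terms containing $u$ are $-\frac t2\|u+y/t\|^2$, which is largest on $K$ at $u_t$. The terms containing $v$ satisfy
\[
\ip{v}{x}-\sigma_K(v)-\frac t2\|v\|^2\leq\ip{v}{x-P_K(x)}-\frac t2\|v\|^2\leq\frac{d(x,K)^2}{2t}.
\]
Both inequalities are equalities at $v_t$, because $v_t\in N_K(P_K(x))$. This proves the first assertion. In particular,
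\begin{equation}\label{level}
\theta(z)\leq t\iff g_z(t)\leq0 .
\end{equation}
The function $\ell(z,\cdot)-t\nu$ is strongly concave with modulus $t$ on the convex set $W$. Its value at $w$ is therefore at most $g_z(t)-\frac t2\|w-w_t(z)\|^2$, and (\ref{key}) follows.

{\bf(b)} Since $\nu\geq\frac12$, part {\bf(a)} gives $g_z(t')\leq g_z(t)-\frac12(t'-t)$ for $t'\geq t$. So $g_z$ is strictly decreasing and eventually negative, and $\theta(z)<+\infty$ by (\ref{level}). Put $\bar u:=P_K(x-y)$, $\bar v:=x-y-\bar u\in N_K(\bar u)$ and $\bar w(z):=(\bar u,\bar v)$. By (\ref{pair}),
\begin{equation}\label{res}
\ell(z,\bar w(z))=\rho(z)^2 .
\end{equation}
Hence $\theta(z)\geq0$, with strict inequality if $\rho(z)>0$. If $\rho(z)=0$, then $\ip{y}{x-u}\leq0$ and $\ip{v}{x}\leq\sigma_K(v)$ for all $(u,v)\in W$, so $\theta(z)=0$.

{\bf(c)} The function $g_z$ is continuous and strictly decreasing. So (\ref{level}) shows that $\theta(z)$ is its only zero, and then {\bf(a)} gives $\ell(z,w(z))=\theta(z)\nu(w(z))$.

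{\bf(d)} For a cone we have $u_t=P_K(-y)/t$, and Moreau's decomposition gives $\ip{-y}{P_K(-y)}=\|P_K(-y)\|^2=d(y,K^+)^2$. Thus
\[
2tg_z(t)=-t^2+2t\ip{x}{y}+d(x,K)^2+d(y,K^+)^2 .
\]
The right-hand side of (\ref{cone}) is the larger root of this quadratic. It is nonnegative, and the other root is nonpositive. Now (\ref{cone}) follows from (\ref{level}) and {\bf(b)}.
\end{pf}

\begin{remark}
For a general set $K$, once $P_K(x)$ is known, each value of $g_z$ costs one projection. So $\theta(z)$ can be found by bisection, or by Dinkelbach's iteration for fractional programs \cite{Di}. For $K=\R^n_+$, merit functions that add a term in $\ip{x}{y}$ to a measure of infeasibility were studied by Luo and Tseng \cite{LT}. Formula (\ref{cone}) combines such terms in a different way: it keeps depending on $\ip{x}{y}$ when this number is negative.
\end{remark}

\begin{proposition}\label{smooth}
The function $\theta$ is locally Lipschitz. It is continuously differentiable on the set where it is positive, and there, with $(u,v)=w(z)$,
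\begin{equation}\label{grad}
\nabla_x\theta(z)=\frac{y+v}{\nu(w(z))},\qquad\nabla_y\theta(z)=\frac{x-u}{\nu(w(z))}.
\end{equation}
The function $\theta^2$ is differentiable on $\R^n\times\R^n$, and its gradient is locally Lipschitz.
\end{proposition}
\begin{pf}
Fix a ball in $\R^n\times\R^n$. Below, $z$ and $z'$ lie in this ball, $t:=\theta(z)$, $t':=\theta(z')$, and $C$ denotes constants that depend only on the ball and on $K$.

If $t>0$, then (\ref{key}) and (\ref{res}) give $\|w(z)-\bar w(z)\|^2\leq2\nu(\bar w(z))$. Hence $\|w(z)\|\leq C$. Put $h_w:=\ell(\cdot,w)/\nu(w)$ and $\Gamma(z,w):=(y+v,\,x-u)/\nu(w)$. Then
\begin{equation}\label{taylor}
h_w(z')-h_w(z)=\ip{\Gamma(z,w)}{z'-z}+\frac{\ip{x'-x}{y'-y}}{\nu(w)} .
\end{equation}
If $t'>t$, then $t'>0$ and $t'-t\leq h_{w(z')}(z')-h_{w(z')}(z)\leq C\|z'-z\|$. So $\theta$ is Lipschitz on the ball.

Suppose that $t,t'>0$, and write $w=(u,v):=w(z)$ and $w'=(u',v'):=w(z')$. Apply (\ref{key}) at $z$ with the point $w'$ and at $z'$ with the point $w$, and add. Using $\ell(z,w)=t\nu(w)$ and $\ell(z',w')=t'\nu(w')$, we obtain
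\[
\frac{t+t'}2\|w'-w\|^2\leq\ip{x'-x}{v'-v}-\ip{y'-y}{u'-u}+(t-t')\big(\nu(w')-\nu(w)\big).
\]
The right-hand side is at most $C\|z'-z\|\|w'-w\|$. Therefore
\begin{equation}\label{wlip}
(t+t')\|w'-w\|\leq C\|z'-z\| .
\end{equation}
In particular $w(\cdot)$ is continuous where $\theta>0$. Since
\[
h_w(z')-h_w(z)\leq t'-t\leq h_{w'}(z')-h_{w'}(z),
\]
(\ref{taylor}) yields $\nabla\theta(z)=\Gamma(z,w(z))$, which is (\ref{grad}).

At a zero of the Lipschitz function $\theta$, the function $\theta^2$ is differentiable with gradient $0$. Elsewhere its gradient is $2t\Gamma(z,w)$. If $t,t'>0$, then by (\ref{wlip}),
\[
\|t\Gamma(z,w)-t'\Gamma(z',w')\|\leq C|t-t'|+Ct'\big(\|z'-z\|+\|w'-w\|\big)\leq C\|z'-z\| .
\]
If $t>0=t'$, then $\|t\Gamma(z,w)\|\leq C|t-t'|\leq C\|z'-z\|$. So the gradient of $\theta^2$ is Lipschitz on the ball.
\end{pf}

\section{Stationary points, level sets and error bounds}\label{s4}

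By Section \ref{s3}, $f$ is continuous and nonnegative, and its zero set is $S$. If $F$ is continuously differentiable, so is $f^2$. For $x^*\in S$ we put
\[
w^*:=(x^*,-F(x^*))\in W,\qquad R:=\sqrt{1+\|w^*\|^2}.
\]
The main theorem rests on two lemmas. The first provides a direction along which every subgradient of $f$ is large, and the second bounds the length of that direction.

\begin{lemma}\label{direction}
Let $x\notin S$ and $w=(u,v):=w(x,F(x))$. Then
\[
\ip{\xi}{x-u}\geq f(x)+\frac{\mu\|x-u\|^2}{\nu(w)}\quad\forall\xi\in\partial f(x).
\]
\end{lemma}
\begin{pf}
Apply Lemma \ref{chain} {\bf(a)} to $\theta$, insert (\ref{grad}), and multiply by $\nu(w)$. This gives
\[
\ip{\xi}{x-u}\geq\frac{\ip{F(x)+v}{x-u}+\mu\|x-u\|^2}{\nu(w)} .
\]
By (\ref{pair}) and Proposition \ref{basic} {\bf(c)}, $\ip{F(x)+v}{x-u}\geq f(x)\nu(w)$.
\end{pf}

\begin{lemma}\label{radius}
Let $x^*\in S$, $z=(x,F(x))$, and let $t>0$ satisfy $t\geq f(x)$. Then
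\[
\mu\|x-x^*\|^2+\frac t2\|w_t(z)-w^*\|^2\leq\frac{tR^2}2 .
\]
Consequently $\|w_t(z)-w^*\|\leq R$ and $\nu(w_t(z))\leq2R^2$.
\end{lemma}
\begin{pf}
Since $-F(x^*)\in N_K(x^*)$, (\ref{pair}) gives
\begin{equation}\label{star}
\ell(z,w^*)=\ip{x-x^*}{F(x)-F(x^*)}\geq\mu\|x-x^*\|^2 .
\end{equation}
Now take $w=w^*$ in (\ref{key}) and note that $\nu(w^*)=R^2/2$. Finally, $2\nu(w_t(z))\leq1+(\|w^*\|+R)^2=2R^2+2R\|w^*\|\leq4R^2$.
\end{pf}

\begin{theorem}\label{main}
The normalized gap function has the following properties.
\begin{description}
\item[(a)] A point is stationary for $f$, or for $f^2$, if and only if it solves (VIP).
\item[(b)] If $x^*\in S$, then $f(x)\leq(\|x-x^*\|+R)\,d(0,\partial f(x))$ for all $x\in\R^n$.
\item[(c)] The sets $\{x\mid f(x)\leq\alpha\}$, $\alpha\in\R$, are all bounded if and only if $S$ is nonempty and bounded.
\item[(d)] If $\mu>0$ and $x^*\in S$, then for all $x\in\R^n$,
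\[
d(0,\partial f(x))\geq\frac{\sqrt{2\mu}}R\sqrt{f(x)}\qquad\mbox{and}\qquad\|x-x^*\|\leq\frac R{\sqrt{2\mu}}\sqrt{f(x)} .
\]
\end{description}
\end{theorem}
\begin{pf}
{\bf(a)} Solutions minimize $f$ and $f^2$, so they are stationary. If $x\notin S$, then $f(x)>0$, and Lemma \ref{direction} shows that $0\notin\partial f(x)$. At such a point $\partial(f^2)(x)=2f(x)\partial f(x)$, so $x$ is not stationary for $f^2$ either.

{\bf(b)} We may assume that $x\notin S$. For $\xi\in\partial f(x)$, Lemma \ref{direction} gives $f(x)\leq\|\xi\|\|x-u\|$, and Lemma \ref{radius} gives $\|u-x^*\|\leq R$.

{\bf(c)} If the level sets are bounded, then $S$ is bounded and $f$ attains its minimum. By {\bf(a)}, a minimizer belongs to $S$. For the converse, put
\[
m(x):=\sup_{u\in K,\;v\in N_K(u)}\frac{\ip{x-u}{F(u)+v}}{\nu(u,v)} .
\]
This is a supremum of affine functions, and $m\leq f$ by (\ref{pair}) and monotonicity. So $m$ is finite and convex, and $m\leq0$ on $S$. If $m(x)\leq0$, then $0\in F(x)+N_K(x)$ by the maximality in Lemma \ref{minty}. Hence $\{x\mid m(x)\leq0\}=S$. If one level set of a finite convex function is nonempty and bounded, then all of them are bounded \cite[Corollary 8.7.1]{Ro}. Since $f\geq m$, the level sets of $f$ are bounded as well.

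{\bf(d)} Let $x\notin S$ and $\xi\in\partial f(x)$. By Lemma \ref{direction} we have $x\neq u$ and
\[
\|\xi\|\|x-u\|\geq2\|x-u\|\sqrt{\mu f(x)/\nu(w)} .
\]
As $\nu(w)\leq2R^2$, the first inequality follows. The second is Lemma \ref{radius} with $t\downarrow f(x)$.
\end{pf}

\begin{corollary}\label{convex}
\begin{description}
\item[(a)] If $F$ is affine, then $f$ and $f^2$ are convex.
\item[(b)] Let $F$ be continuously differentiable and $x\notin S$. If $\hat x$ solves the variational inequality over $K$ for the linearization $\hat F:=F(x)+\nabla F(x)(\cdot-x)$, then $\ip{\nabla f(x)}{\hat x-x}\leq-f(x)$.
\end{description}
\end{corollary}
\begin{pf}
{\bf(a)} Each function $x\mapsto\ell((x,F(x)),w)$ is the sum of the convex quadratic $\ip{F(x)}{x}$ and an affine function. So $f$ is convex and nonnegative, and then $f^2$ is convex.

{\bf(b)} The mapping $\hat F$ is affine and monotone. Its normalized gap function is convex, has the same value and gradient as $f$ at $x$, and vanishes at $\hat x$.
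\end{pf}

Thus the Josephy--Newton direction, whenever it exists, is a descent direction for $f$. For the nonsmooth gap function on a compact set, this property is due to Marcotte and Dussault \cite{MD}.

\begin{example}\label{ex}
Let $K=\R$ and $F(x)=(x-1)^3+1$. Then $F$ is strictly monotone and $S=\{0\}$. The D-gap function is a multiple of $F^2$, so $x=1$ is a spurious stationary point. The same holds for every smooth function of $F(x)$ alone. By (\ref{cone}), $f(x)=xF(x)+|F(x)|\sqrt{1+x^2}$, and $f'(1)=1+1/\sqrt2$. At $x=1$ we have $x-u=\sqrt2$ and $f(x)=1+\sqrt2$, so Lemma \ref{direction} holds with equality.
\end{example}

\begin{remark}
No other merit function allows a smaller power of its value in Theorem \ref{main} {\bf(b)}. Let $K=\R$, and let $\psi\geq0$ be continuous, zero exactly where $y=0$, and continuously differentiable elsewhere. For $0<\varepsilon<1$ take $F(x)=\min\{x,\varepsilon\}$, so that $x^*=0$ and $R=1$. On $[1,2]$ the merit function is $\Psi=\psi(\cdot,\varepsilon)$. Suppose that $|\Psi'|\geq c\Psi^\alpha$ there, with $c>0$ and $\alpha<1$ independent of $\varepsilon$. The mean value theorem then gives $\max_{[1,2]}\Psi^{1-\alpha}\geq c(1-\alpha)$, which fails as $\varepsilon\downarrow0$.
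\end{remark}

\begin{remark}
Proposition \ref{smooth} and Theorem \ref{main} extend to the inclusion $0\in F(x)+A(x)$ with any maximal monotone $A$ on $\R^n$. Replace $\sigma_K(v)$ by the Fitzpatrick function
\[
\varphi_A(u,v):=\sup_{b\in A(a)}\big\{\ip{u}{b}+\ip{a}{v}-\ip{a}{b}\big\},
\]
replace $W$ by the domain of $\varphi_A$, and replace $P_K(x-y)$ by $(I+A)^{-1}(x-y)$. Define $g_z(t)$ and $w_t(z)$ as the maximum and the maximizer in Proposition \ref{basic} {\bf(a)}; then $g_z$ is finite and convex, hence continuous. By \cite{Fz}, $\varphi_A(u,v)\geq\ip{u}{v}$ with equality when $v\in A(u)$, which gives (\ref{pair}). The definition of $\varphi_A$ gives $\ell(z,\cdot)\leq0$ when $-y\in A(x)$. Since $F+A$ is maximal monotone, the remaining arguments are unchanged.
\end{remark}

The Fischer--Burmeister function is also equivalent to the natural residual, so it inherits every error bound for that residual. This property is incompatible with Theorem \ref{main} {\bf(c)}: for $K=\R$ and $F=\arctan$, the natural residual is bounded. We now show that it is compatible with (Q) for every $K$.

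For $c\in\{1,2\}$ put $\pi_c:=P_K(x-y/c)$. This point maximizes $\phi_c(u):=\ip{y}{x-u}-\frac c2\|x-u\|^2$ over $K$. The D-gap function of \cite{Pe,YTF} is $D(x,F(x))$, where
\[
D(x,y):=\phi_1(\pi_1)-\phi_2(\pi_2).
\]
The facts in the next lemma are known; see \cite{YTF,ST}. We include the short proof.

\begin{lemma}\label{dgap}
The function $E:=\sqrt{2D}$ is continuous and satisfies $\rho/\sqrt2\leq E\leq\rho$. Where it is positive, it is continuously differentiable, with
\[
\nabla E\neq0,\qquad\|\nabla_xE\|\leq\sqrt2,\qquad\|\nabla_yE\|\leq1,\qquad\ip{\nabla_xE}{\nabla_yE}\geq0 .
\]
\end{lemma}
\begin{pf}
From $\phi_1(\pi_1)\geq\phi_1(\pi_2)+\frac12\|\pi_1-\pi_2\|^2$ and $\phi_2(\pi_2)\geq\phi_2(\pi_1)$ we get
\begin{equation}\label{Dbounds}
\tfrac12\rho^2\leq\|x-\pi_2\|^2+\|\pi_1-\pi_2\|^2\leq2D\leq\|x-\pi_1\|^2=\rho^2 .
\end{equation}
Since $\phi_c(\pi_c)=\frac1{2c}\|y\|^2-\frac c2d(x-y/c,K)^2$, the function $D$ is continuously differentiable. With $n_c:=c(x-\pi_c)-y\in N_K(\pi_c)$,
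\[
\nabla_xD=n_2-n_1=(x-\pi_2)+(\pi_1-\pi_2),\qquad\nabla_yD=\pi_2-\pi_1 .
\]
The bounds on $\nabla E=\nabla D/E$ follow from (\ref{Dbounds}), and the last inequality is the monotonicity of $N_K$. If $\nabla D=0$, then $x=\pi_2=\pi_1$, so $E=0$.
\end{pf}

Let $J(x):=x/(2\sqrt{1+\|x\|^2})$. Then $\|J(x)\|<\frac12$, and $\nabla J(x)$ is symmetric and positive definite. By Lemma \ref{dgap}, $E$ is $1$-Lipschitz in $y$. So $t\mapsto E(x,y+tJ(x))$ is a contraction of $[0,\infty)$ with constant $\frac12$, and we let $\tau(x,y)$ be its fixed point:
\begin{equation}\label{tau}
\tau=E\big(x,\,y+\tau J(x)\big).
\end{equation}

\begin{theorem}\label{second}
The function $\tau^2$ is continuously differentiable, and $\rho/3\leq\tau\leq2\rho$. If $F$ is locally Lipschitz, then the stationary points of $x\mapsto\tau(x,F(x))^2$ are exactly the solutions of (VIP).
\end{theorem}
\begin{pf}
By (\ref{tau}), $|\tau-E(x,y)|\leq\tau/2$. Thus $\frac23E\leq\tau\leq2E$, and the bounds follow from Lemma \ref{dgap}. On the open set where $\rho>0$, the implicit function theorem shows that $\tau$ is continuously differentiable, with
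\[
\nabla_x\tau=\frac{p+\tau\nabla J(x)q}{1-\ip{q}{J(x)}},\qquad\nabla_y\tau=\frac q{1-\ip{q}{J(x)}} .
\]
Here $(p,q):=\nabla E(x,y+\tau J(x))$, and the denominator is at least $\frac12$. So $\nabla\tau$ is bounded on bounded subsets of this open set. Since $\tau\leq2\rho$ and $\rho$ is Lipschitz, $\tau^2$ is continuously differentiable everywhere, with gradient $0$ where $\rho=0$.

Solutions are minimizers, hence stationary. Suppose that $x\notin S$ is stationary, and evaluate everything at $(x,F(x))$, where $\tau>0$. Lemma \ref{chain} {\bf(a)} with $\psi=\tau^2$ and $\xi=0$ gives
\[
\ip{p}{q}+\tau\ip{\nabla J(x)q}{q}\leq0 .
\]
As $\ip{p}{q}\geq0$ and $\nabla J(x)$ is positive definite, $q=0$. Lemma \ref{chain} {\bf(b)} then gives $\nabla_x\tau=0$, so $p=0$. This contradicts $\nabla E\neq0$.
\end{pf}

\section{A derivative free descent method}\label{s5}

Lemma \ref{direction} indicates that $f$ decreases along $u-x$, where $u=P_K(-F(x)/f(x))$. The following algorithm takes a trial step in this direction and then corrects it.

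\medskip
\noindent{\bf Algorithm}
\begin{description}
\item[Step 1.] Choose $x_0\in\R^n$, $\lambda_0>0$ and $\delta\in(0,1)$. Put $k=0$.
\item[Step 2.] Put $x=x_k$ and $t=f(x)$. If $t=0$, stop. Otherwise put $u=P_K(-F(x)/t)$.
\item[Step 3.] For $\lambda=\lambda_k,2\lambda_k,4\lambda_k,\dots$, put $\gamma=t/(t+\lambda)$ and $s=(1-\gamma)t$, and compute
\begin{equation}\label{step}
\tilde x=x+\gamma(u-x),\qquad\tilde u=P_K\Big(-\frac{F(\tilde x)}s\Big),\qquad x^+=x+\gamma(\tilde u-x),
\end{equation}
until
\begin{equation}\label{test}
\|F(x^+)-F(\tilde x)\|\leq\delta\lambda\|x^+-\tilde x\| .
\end{equation}
\item[Step 4.] Put $x_{k+1}=x^+$ and $\lambda_{k+1}=\lambda$. Increase $k$ by one and return to Step 2.
\end{description}

\begin{proposition}\label{descent}
Let $t>0$ satisfy $t\geq f(x)$, and let $u=P_K(-F(x)/t)$. Let $\lambda>0$ and $0<\delta\leq1$, define $\gamma,s,\tilde x,\tilde u,x^+$ as in Step 3, and assume (\ref{test}). Then
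\[
f(x^+)\leq s=\Big(\frac1t+\frac1\lambda\Big)^{-1},
\]
and $(1-\delta^2)\|\tilde u-x^*\|^2\leq R^2$ for every $x^*\in S$.
\end{proposition}
\begin{pf}
Write $y,\tilde y,y^+$ for the values of $F$ at $x,\tilde x,x^+$, and put $z=(x,y)$ and $z^+=(x^+,y^+)$. Fix $w'=(u',v')\in W$. Since $x^+-x=\gamma(\tilde u-x)$, monotonicity gives $\ip{y^+}{x-\tilde u}\leq\ip{y}{x-\tilde u}$. As $x^+-\tilde u=(1-\gamma)(x-\tilde u)$, we get
\[
\ip{y^+}{x^+-u'}\leq(1-\gamma)\ip{y}{x-\tilde u}+\ip{y^+}{\tilde u-u'}.
\]
Since $\tilde u\in K$, we also have $\ip{v'}{x^+}-\sigma_K(v')\leq(1-\gamma)\big(\ip{v'}{x}-\sigma_K(v')\big)$. Add these inequalities and apply (\ref{key}) at the point $(\tilde u,v')$:
\begin{align}
\ell(z^+,w')&\leq(1-\gamma)\,\ell(z,(\tilde u,v'))+\ip{y^+}{\tilde u-u'}\nonumber\\
&\leq s\nu(w')+\frac s2\big(\|\tilde u\|^2-\|u'\|^2\big)-\frac s2\|\tilde u-u\|^2+\ip{y^+}{\tilde u-u'}.\label{d1}
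\end{align}
The definition of $\tilde u$ gives $\ip{\tilde y+s\tilde u}{\tilde u-u'}\leq0$, which can be written as
\begin{equation}\label{d2}
\ip{\tilde y}{\tilde u-u'}+\frac s2\big(\|\tilde u\|^2-\|u'\|^2\big)\leq-\frac s2\|\tilde u-u'\|^2 .
\end{equation}
Moreover $x^+-\tilde x=\gamma(\tilde u-u)$ and $\lambda\gamma=s$. So (\ref{test}) gives
\begin{equation}\label{d3}
\ip{y^+-\tilde y}{\tilde u-u'}\leq\delta s\|\tilde u-u\|\|\tilde u-u'\|\leq\frac s2\|\tilde u-u\|^2+\frac{\delta^2s}2\|\tilde u-u'\|^2 .
\end{equation}
Combining (\ref{d1})--(\ref{d3}), we obtain
\[
\ell(z^+,w')\leq s\nu(w')-\frac s2(1-\delta^2)\|\tilde u-u'\|^2\quad\forall w'\in W .
\]
Hence $f(x^+)\leq s$. For the last assertion take $w'=w^*$, and use $\ell(z^+,w^*)\geq0$ from (\ref{star}).
\end{pf}

\begin{theorem}\label{rate}
Assume that $F$ is locally Lipschitz and that $x^*\in S$. Then Step 3 always terminates. If the Algorithm does not stop at a solution, the following assertions hold.
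\begin{description}
\item[(a)] All iterates and trial points lie in one ball. If $L$ is a Lipschitz constant of $F$ on this ball, then $\lambda_k\leq\Lambda:=\max\{\lambda_0,2L/\delta\}$ for all $k$.
\item[(b)] $1/f(x_{k+1})\geq1/f(x_k)+1/\Lambda$ for all $k$. So $f(x_k)$ decreases strictly, and $f(x_k)\leq\Lambda/k$ for $k\geq1$.
\item[(c)] $d(x_k,S)\to0$, and for $k\geq1$,
\[
d(x_k,K)\leq\frac{2R\Lambda}k,\qquad\ip{F(x_k)}{x_k-u'}\leq\frac{\Lambda(1+\|u'\|^2)}{2k}\quad\forall u'\in K .
\]
\end{description}
\end{theorem}
\begin{pf}
Put $r:=\max\{\|x_0-x^*\|,\,R/\sqrt{1-\delta^2}\}$. Let $M$ be the maximum of $\|F\|$ on $B(x^*,r)$, let $r':=r+\|x^*\|+M/\lambda_0$, and let $L$ be a Lipschitz constant of $F$ on $B(x^*,r')$.

Suppose that $x_k\in B(x^*,r)$ and $\lambda_0\leq\lambda_k\leq\Lambda$, as is true for $k=0$. By Lemma \ref{radius}, $u\in B(x^*,R)$, so every trial point $\tilde x$ lies in $B(x^*,r)$. Since $P_K$ is nonexpansive and $s=\lambda\gamma$,
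\[
\gamma\|\tilde u-x^*\|\leq\gamma\Big\|\frac{F(\tilde x)}s+x^*\Big\|\leq\frac M{\lambda_0}+\|x^*\| .
\]
So every trial point $x^+$ lies in $B(x^*,r')$, and (\ref{test}) holds as soon as $\lambda\geq L/\delta$. Hence Step 3 terminates, with $\lambda_{k+1}\leq\Lambda$. For the accepted step, Proposition \ref{descent} gives $\tilde u\in B(x^*,r)$, and therefore $x_{k+1}\in B(x^*,r)$. This proves {\bf(a)} by induction, and {\bf(b)} follows from Proposition \ref{descent}.

The sequence $\{x_k\}$ is bounded, and $f$ vanishes at each of its cluster points. So $d(x_k,S)\to0$. With $(u,v)=w(x_k,F(x_k))$ we have $d(x_k,K)=f(x_k)\|v\|$, and $\|v\|\leq2R$ by Lemma \ref{radius}. The last inequality in {\bf(c)} follows by taking $v=0$ in (\ref{def}).
\end{pf}

\begin{remark}
The first $k$ iterations use at most $2k+1+2\log_2(\Lambda/\lambda_0)$ evaluations of $F$. The scalar equation for $f(x_k)$ need not be solved: Lemma \ref{radius} and Proposition \ref{descent} hold for any positive upper bound $t$ on $f(x)$, so the number $s$ from one iteration may serve as $t$ in the next. The bound $f(x_k)\leq\Lambda/k$ then persists, although $f(x_k)$ may no longer decrease at every step.
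\end{remark}

\begin{remark}
If $K$ is bounded and $x_0\in K$, then all iterates are feasible, and Theorem \ref{rate} {\bf(c)} bounds the classical gap function by $O(1/k)$. This is the order of the dimension-free lower bound for bilinear saddle point problems \cite{OX}. The order itself is known to be attained by anchored extragradient methods \cite{YR,LK,COZ}. Indeed, for $K=\R^n$ the step (\ref{step}) is the fast extragradient step of Lee and Kim \cite{LK}, anchored at the origin with weight $\gamma$. What Theorem \ref{rate} adds is that this order is attained, over any closed convex set, by a descent method for a single smooth merit function.
\end{remark}

\end{document}
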